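# Multivariate $f$-Divergence Estimation With Assumption-Free Confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for an $f$-divergence rest on smoothness assumptions that cannot be verified from data. Lower confidence bounds need no such assumptions, but the usual ones score a trained critic and inherit its estimation error. We determine the best possible accuracy of a lower confidence bound that is valid for every pair of distributions at every sample size $n$. Accuracy is measured on positive $s$-Hölder densities in dimension $d$. If $s>d/4$, this validity costs nothing to first order: we construct a bound that is asymptotically efficient. If $s\le d/4$, the optimal accuracy is $n^{-3s/(2s+d)}$ when $(f'')^{-1/3}$ is concave and $n^{-8s/(4s+3d)}$ when it is not. The first case includes the Kullback–Leibler, Hellinger and Jensen–Shannon divergences. We apply the results to mutual information and to the Bayes probability of error.

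## 1 Introduction

This paper determines how accurately an $f$-divergence can be bounded from below when the confidence statement must hold with no assumption on the two distributions. Moon and Hero [1] proved a central limit theorem for an ensemble estimator of $f$-divergence. They proposed two uses for it: showing that two populations differ, and bounding the Bayes classification error with confidence. Their theorem is asymptotic, is centered at the mean of the estimator, and assumes that the densities have $d$ derivatives.

An upper confidence bound cannot do without assumptions. A sample from a density looks like a sample from a very large random finite set, and two such sets are disjoint. However, both uses above require only a *lower* confidence bound on the divergence. The standard way to get one without assumptions is to train a critic, meaning an estimate of the likelihood ratio, and to score it on fresh data in a variational formula. Such a bound is only as good as the critic.

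We show that one can certify more than one can learn, and we find exactly how much more. For $s$-Hölder densities the errors are $n^{-1/2}$ plus the following terms. The last two rows are new.

| Task | Error term | Negligible when |
|---|---|---|
| Estimating a smooth functional, smoothness assumed [2, 4, 5] | $n^{-4s/(4s+d)}$ | $s>d/4$ |
| Lower bound from a trained critic | $n^{-2s/(2s+d)}$ | $s>d/2$ |
| Best assumption-free bound, $(f'')^{-1/3}$ concave | $n^{-3s/(2s+d)}$ | $s>d/4$ |
| Best assumption-free bound, all other smooth $f$ | $n^{-8s/(4s+3d)}$ | $s>d/4$ |

For $s>d/4$ our bound agrees, up to $o_P(n^{-1/2})$, with the normal-theory bound of an oracle who knows the likelihood ratio. Its coverage holds for every $n$, even if the distributions are rough, singular or discrete.

### 1.1 Related Work

The threshold $d/4$ and the exponent $4s/(4s+d)$ are classical for estimating smooth integral functionals [2–5]. For divergences, Krishnamurthy et al. [6] reached the parametric rate for $s>d/4$. Kandasamy et al. [7] and Berrett and Samworth [8] obtained asymptotically normal estimators, and those of [8] are efficient even for densities that are not bounded below. Han et al. [9] found minimax rates for the entropy of densities that may vanish. The confidence intervals in this literature depend on smoothness for their coverage. The exponent $3s/(2s+d)$ appears in [6] as the error of one particular estimator. Here it is a limit on all procedures.

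Donoho [10] showed that many functionals admit one-sided but not two-sided nonparametric inference. Variational bounds [11, 12] and floodgate [13] are based on trained critics. McAllester and Stratos [14] showed that a distribution-free lower bound on mutual information cannot exceed $O(\log n)$. Closest in spirit to this paper, Liu, Mukherjee and Robins [15] use higher-order influence functions, and the sign of a projection error, for asymptotic one-sided inference on the expected conditional variance without smoothness. We are not aware of earlier optimal rates for assumption-free bounds on divergences.

Several of our tools are borrowed. Estimating Taylor terms from independent subsamples is standard [16]. Finite-sample bounds for a mean that are also efficient go back to Romano and Wolf [17]. Our deviation inequality is of betting type [18], and our impossibility proof matches moments [19]. Concavity of $(f'')^{-1/3}$ is the Hansen–Tomiyama criterion for convexity of $f$ on $2\times2$ matrices [20]. The new steps are the construction of polynomial minorants of a divergence that hold for all measures, and the proof that their degree determines the optimal rate.

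Throughout, $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Constants $C$ never depend on $n$ or on the distributions within a class.

## 2 The Confidence Bound

We observe independent i.i.d. samples $X_1,\dots,X_n$ from $P$ and $Y_1,\dots,Y_n$ from $Q$, two Borel probability measures on $[0,1]^d$. Let $f\in C^4(0,\infty)$ with $f''>0$ and $f(1)=0$. Put $\varphi(x,y)=yf(x/y)$, extended to the axes by its limits, with $\varphi(0,0)=0$. The divergence is
$$D=D(P,Q)=\int\varphi\Big(\frac{dP}{d\xi},\frac{dQ}{d\xi}\Big)d\xi,\qquad \xi=P+Q .$$
Fix $\alpha\in(0,1/2)$. A possibly randomized statistic $L$ is an **assumption-free bound** if
$$\Pr\big(L\le D(P,Q)\big)\ge1-\alpha\quad\text{for all }P,Q. \tag{1}$$
We judge accuracy on the class $\mathcal H(s,K)$ of pairs of $s$-Hölder densities $(p,q)$ with values in $[1/K,K]$. Appendix A defines this class and the tuning parameters $n_0,k_0,k,\varepsilon$. Define
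$$\nu=3\ \text{ if }(f'')^{-1/3}\text{ is concave on }(0,\infty),\qquad \nu=4\ \text{ otherwise.}$$

Since $f$ lies above its tangents, every function $g$ with values in a compact subset of $(0,\infty)$ satisfies
$$V(g):=\int f'(g)\,dP+\int\big(f(g)-gf'(g)\big)\,dQ\ \le\ D .$$
We fit a pilot ratio $\hat r$. We then bound $V(\hat r)$ and the gap $B=D-V(\hat r)\ge0$ from below separately.

**The pilot.** Let $m=\lfloor d/4\rfloor$. On a cube, let $\Pi$ map a finite measure to the polynomial of degree at most $m$ with the same moments up to degree $m$. Divide $[0,1]^d$ into $k_0$ equal dyadic cubes. On each, let $\hat p,\hat q$ be the images under $\Pi$ of the empirical measures of the first $n_0$ points of the two samples. If either leaves $[1/(2K),2K]$ on a cube, replace both by $1$ there. Set
$$\hat r=\hat p/\hat q,\qquad A=f''(\hat r)/2,\qquad a=f'''(\hat r)/(3f''(\hat r)).$$

**The critic term.** The remaining $n'=n-n_0$ pairs give variables
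$$W_i=f'(\hat r(X_i))+f(\hat r(Y_i))-\hat r(Y_i)f'(\hat r(Y_i)).$$
Given the pilot, they are i.i.d. with mean $V(\hat r)$ and lie in an interval of known length $\Lambda=\Lambda(f,K)$. Let $\bar W$ and $\hat\sigma^2$ be their sample mean and unbiased sample variance. Define
$$L_1=\bar W-\frac{z_{\alpha-3\varepsilon}}{\sqrt{n'}}\Bigg(\hat\sigma+\Lambda\sqrt{\frac{2\log(1/\varepsilon)}{n'-1}}\Bigg)-\frac{\Lambda}{\varepsilon^{3/2}n'}. \tag{2}$$

**The gap term.** Refine the pilot cubes into $k$ equal dyadic cells. From now on $\Pi$ acts on these cells. Put
$$N=n/8,\qquad \mu=N/k,\qquad M=\lceil(1+\mu)\log^2n\rceil .$$
From the same $n'$ pairs form four disjoint folds. Each fold takes a Poisson$(N)$ number of points from each sample, the eight numbers being independent. On a cell $c$, let $P_j$ and $Q_j$ put mass $1/N$ on each $X$ point and each $Y$ point of fold $j$, respectively. If fold $j$ has more than $M$ points in $c$, set $P_j=Q_j=0$ on $c$. Define
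$$\Delta_j=\Pi P_j-\hat p,\qquad \Delta_j'=\Pi Q_j-\hat q,\qquad t_j=(\Delta_j-\hat r\Delta_j')/\hat q,$$
$$Z_c=\int_cA\Big[(t_1+t_2+at_1t_2)\,(dP_3-\hat r\,dQ_3)-t_1t_2\,dQ_3\Big]-\kappa\int_c\Big(\prod_{j=1}^4\Delta_j+\prod_{j=1}^4\Delta_j'\Big)dx. \tag{3}$$
Here $\kappa=0$ if $\nu=3$. If $\nu=4$, then $\kappa=\kappa(f,K,d)$ is the constant of Lemma 5.

We always have $|\Delta_j|,|\Delta_j'|,|t_j|\le CM/\mu$ and $(P_3+Q_3)(c)\le M/(k\mu)$. Hence $|Z_c|\le\bar Z:=C_1k^{-1}(M/\mu)^\nu$ for a known $C_1(f,K,d)$. Set
$$\omega^2=k^{-1}(\mu^{-2}+\mu^{-\nu}),\qquad\lambda=1/\max(\omega,2\bar Z),$$
$$L_2=\max\Big\{0,\ \sum_c(Z_c-\lambda Z_c^2)-\frac{\log(1/\varepsilon)}{\lambda}\Big\}. \tag{4}$$

> **Algorithm 1.** Assumption-free lower confidence bound
>
> **Input:** the two samples, $f$, $\alpha$, $K$, and the tuning parameters.
> 1. Fit $\hat p,\hat q,\hat r$ on the first $n_0$ pairs.
> 2. Compute $L_1$ by (2).
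> 3. Draw the fold sizes. If they exceed the available data, set $L_2=0$. Otherwise compute $L_2$ by (3) and (4).
>
> **Output:** $L=L_1+L_2$.

When $\nu=3$, only cells containing data contribute and no numerical integration is needed.

## 3 Optimality of the Bound

For $(p,q)\in\mathcal H(s,K)$ let $r=p/q$. Let $W_i^0$ be $W_i$ with $r$ in place of $\hat r$. Then $\mathbb EW_i^0=D$, and $\sigma^2=\operatorname{Var}W^0_i$ is positive unless $p=q$.

**Theorem 1.** *Assume $(\mathcal A.0)$ and use the tuning $(\mathcal A.2)$.*

*(a) For every $n$, the bound $L$ satisfies (1).*

*(b) If $s>d/4$, the tuning does not depend on $s$, and uniformly over $\mathcal H(s,K)$,*
$$L=\frac1n\sum_{i=1}^nW_i^0-\frac{z_\alpha\sigma}{\sqrt n}+o_P(n^{-1/2}).$$

*(c) Let $s>0$, $(p,q)\in\mathcal H(s,K)$, $p\ne q$ and $x>0$. Every sequence of assumption-free bounds $L'$ satisfies*
$$\limsup_{n\to\infty}\Pr\big(L'>D-x/\sqrt n\big)\le\Phi(x/\sigma-z_\alpha).$$
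*By (b), $L$ attains this limit for every $x$ when $s>d/4$.*

To describe all levels of smoothness, fix $\beta\in(0,1/2)$. Let $\rho_n$ be the infimum of the $\rho\ge0$ for which some assumption-free bound $L'$ has
$$\Pr(L'<D-\rho)\le\beta\quad\text{for all }(p,q)\in\mathcal H(s,K).$$

**Theorem 2.** *Assume $(\mathcal A.0)$. For all $s>0$, $d\ge1$ and $K>K_0(f,s,d)$,*
$$\rho_n\asymp\begin{cases}n^{-1/2}+n^{-3s/(2s+d)}&\text{if }(f'')^{-1/3}\text{ is concave},\\[2pt] n^{-1/2}+n^{-8s/(4s+3d)}&\text{otherwise.}\end{cases}$$
*In the first case $K_0=1$. Algorithm 1 attains the rate in both cases.*

### 3.1 Proof Sketch of Theorems 1 and 2

Complete proofs are in the appendices. For a number $r>0$, put $A=f''(r)/2$ and $a=f'''(r)/(3f''(r))$. For $u>-r$ and real $t$, define
$$R_r(u)=f(r+u)-f(r)-f'(r)u,\qquad H_r(t,u)=A\big[(2t+at^2)u-t^2\big].$$
For positive densities the gap is $B=\int qR_{\hat r}(p/q-\hat r)$.

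**Lemma 3.** *(i) If $\nu=3$, then $H_r(t,u)\le R_r(u)$ for all $r,t,u$.*

*(ii) For any $f$ satisfying $(\mathcal A.0)$ and any compact $I\subset(0,\infty)$, there are $t_0,C>0$ such that $H_r(t,u)\le R_r(u)+Ct^4$ for all $r\in I$, $|t|\le t_0$ and $u>-r$.*

The minorant $H$ is quadratic in $t$. In (3) the square is replaced by the product $t_1t_2$ of two independent estimates. In expectation this scores the *mean* $\mathbb Et_1$, a function we cannot compute. Only the bias of $t_1$ lowers the expected score, so the cells may be far too small for $t_1$ itself to be accurate.

On smooth pairs the expected score falls short of $B$ by $k^{-2s/d}$ plus the fourth power of the pilot error. The statistic has degree $\nu$ in the data, and for $k\gtrsim n$ its fluctuation is $k^{(\nu-1)/2}n^{-\nu/2}$. Balancing these terms gives $n^{-2\nu s/(4s+(\nu-1)d)}$.

For the converse we compare a small perturbation in every cell with a perturbation of fixed size in a few cells. The two can agree in $\nu-1$ moments, while the second adds a constant factor less to the divergence. An assumption-free bound must allow for the second, so it falls short on the first.

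### 3.2 Broad Implications of Theorems 1 and 2

**No single critic attains these rates.** Let $g$ be any estimate of $r$, and let $\tilde g$ be $g$ clipped to $[K^{-2},K^2]$. Then
$$D-V(g)=\int qR_g(r-g)\ge C^{-1}\int(r-\tilde g)^2.$$
For $q=1$ the right side is a density estimation loss, whose minimax order is $n^{-2s/(2s+d)}$ [21]. So for $d/4<s<d/2$, no lower bound on the score of a trained critic has uniform root-$n$ accuracy, while $L$ is efficient.

**Both cases occur in practice.** The power divergences have $f''(r)\propto r^{\gamma-2}$, so $\nu=3$ exactly when $-1\le\gamma\le2$. This covers the Hellinger divergence and both directions of the Kullback–Leibler and $\chi^2$ divergences. The Jensen–Shannon divergence has $(f'')^{-1/3}\propto(r(1+r))^{1/3}$, which is concave. The power divergences that determine Rényi divergences of order above $2$ have $\nu=4$. They are strictly harder to certify when $s<d/4$.

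**The loss is not caused by tails.** The pairs used in the converse are infinitely differentiable and uniformly bounded above and below. Only a bound on their derivatives is missing.

## 4 Applications

### 4.1 Mutual Information

Let $P$ be a joint law on $[0,1]^{d_1}\times[0,1]^{d_2}$, with $d=d_1+d_2$. Its mutual information is $D(P,Q)$, where $f(r)=r\log r$ and $Q$ is the product of the marginals. Here only $P$ is sampled.

**Corollary 4.** *From $n$ observations of $P$ one can compute a lower confidence bound on the mutual information with coverage at least $1-\alpha$ for every $P$ and $n$. On joint densities satisfying $(\mathcal A.1)$ its accuracy is of order $n^{-1/2}+n^{-3s/(2s+d)}$, and this order is optimal. For $s>d/4$ it is efficient in the sense of Theorem 1(c), with $\sigma^2=\operatorname{Var}_P\log r$.*

### 4.2 Probability of Error

With class probabilities $w_1,w_2$, the Bayes error is $P_e^*=\int\min(w_1dP,w_2dQ)$. For $0<\gamma<1$, the Chernoff bound used in [1] reads
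$$P_e^*\le w_1^\gamma w_2^{1-\gamma}(1-D),\qquad f(r)=1-r^\gamma .$$
The inequality $\min(x,y)\le2xy/(x+y)$ gives the Henze–Penrose bound [22],
$$P_e^*\le2w_1w_2(1-D),\qquad f(r)=1-r/(w_1r+w_2).$$
Both generators have $\nu=3$. Replacing $D$ by $L$ gives an upper confidence bound on $P_e^*$ that is valid for all class distributions and all sample sizes. When $s>d/4$, it is an efficient confidence bound for the corresponding right-hand side.

## 5 Conclusion

We found the optimal accuracy of lower confidence bounds on smooth $f$-divergences whose coverage requires no assumptions. Above smoothness $d/4$, such bounds can be efficient. Below it there are exactly two rates, and the matrix convexity of $f$ decides between them. The accuracy results do not cover vanishing densities or nonsmooth generators such as total variation. The finite-sample constants have not been optimized or studied numerically.

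## Appendix A Assumptions

- $(\mathcal A.0)$: $f\in C^4(0,\infty)$, $f''>0$ and $f(1)=0$.
- $(\mathcal A.1)$: For some $K>1$, the density takes values in $[1/K,K]$. Its partial derivatives up to order $\lceil s\rceil-1$ are bounded by $K$. Those of top order are Hölder with exponent $s-\lceil s\rceil+1$ and constant $K$. The class $\mathcal H(s,K)$ consists of pairs of such densities.
- $(\mathcal A.2)$: Let $s_*=\min(s,d/4)$, $n_0=\lceil n/\log n\rceil$ and $k_0\asymp(n/\log^2n)^{d/(2s_*+d)}$.
  - If $s>d/4$, take $k\asymp n/\log n$ and $\varepsilon=\alpha/(4\log n)$.
  - If $s\le d/4$, take $k\asymp n^{\nu d/(4s+(\nu-1)d)}$ and $\varepsilon=\alpha/4$.

Here $k_0\le k$ are powers of $2^d$. For $n<100$ we output $L=0$. Condition $(\mathcal A.1)$ is never used for coverage.

## Appendix B Proof of Theorem 1

### B.1 Polynomial minorants

*Proof of Lemma 3.* (i) A concave function lies below its tangent, so
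$$0<f''(r+u)^{-1/3}\le(2A)^{-1/3}(1-au).$$
Thus $1-au>0$ and $f''(r+u)\ge2A(1-au)^{-3}$. The right side is the second derivative of $Au^2/(1-au)$. Integrating twice from $0$ gives $R_r(u)\ge Au^2/(1-au)$. The claim now follows from the identity
$$H_r(t,u)=\frac{Au^2}{1-au}-A(1-au)\Big(t-\frac u{1-au}\Big)^2. \tag{5}$$

(ii) The conjugate $f^*$ is $C^4$ on the open interval $f'((0,\infty))$, since its derivative is the inverse of $f'$. Hence, uniformly in $r\in I$ as $y\to0$,
$$\sup_u\{yu-R_r(u)\}=f^*(f'(r)+y)-f^*(f'(r))-ry=\frac{y^2}{4A}-\frac{ay^3}{8A^2}+O(y^4).$$
For $y=A(2t+at^2)$ the terms in $t^3$ cancel, and the right side is $At^2+O(t^4)$. ∎

Fix the pilot. For arbitrary finite measures $P,Q$ on a cell $c$, let $B_c(P,Q)\in[0,\infty]$ be $D-V(\hat r)$ with all integrals restricted to $c$. It is homogeneous of degree one in $(P,Q)$, and $\sum_cB_c=B$. Put $\Delta=\Pi P-\hat p$, $\Delta'=\Pi Q-\hat q$, $t=(\Delta-\hat r\Delta')/\hat q$, and
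$$\Psi_c(P,Q)=\int_cA\big[(2t+at^2)(dP-\hat r\,dQ)-t^2dQ\big]-\kappa\int_c(\Delta^4+\Delta'^4)\,dx .$$

**Lemma 5.** *There is $\kappa=\kappa(f,K,d)$, equal to $0$ if $\nu=3$, such that $\Psi_c(P,Q)\le B_c(P,Q)$ for all finite measures $P,Q$ on $c$.*

*Proof.* Call the first integral $G$. In Lemma 3 take $r=\hat r$ and $u=x/y-\hat r$, and multiply by $y$. This bounds a linear function of $(x,y)$ by $\varphi(x,y)$ for $x,y>0$, and by passage to the limit for $x,y\ge0$. Integrating gives $G\le B_c$ if $\nu=3$. For any $f$ it gives
$$G\le B_c+C\int_ct^4dQ\qquad\text{if }\sup_c|t|\le t_0. \tag{6}$$

Let $S=\sup_c(|\Delta|+|\Delta'|)$. Then $|t|\le C_2S$. Since $\Pi$ preserves mass, $(P+Q)(c)\le(4K+S)/k$. There are two cases.

- If $C_2S\le t_0$, then (6) gives $G\le B_c+CS^4/k$.
- If $C_2S>t_0$, then directly $G\le C(S+S^2)(1+S)/k\le CS^4/k\le B_c+CS^4/k$.

Both $\Delta$ and $\Delta'$ are polynomials of degree at most $m$ on $c$. Equivalence of norms gives $\int_c(\Delta^4+\Delta'^4)\,dx\ge S^4/(Ck)$. So a large enough $\kappa$ works. ∎

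### B.2 Coverage

We condition on the pilot.

**The critic term.** Let $\tau$ be the standard deviation of $W_i$. By [23, Theorem 10], each of $\tau-\hat\sigma$ and $\hat\sigma-\tau$ exceeds $\Lambda\sqrt{2\log(1/\varepsilon)/(n'-1)}$ with probability at most $\varepsilon$.

Suppose $\tau\ge\Lambda/(\varepsilon\sqrt{n'})$. The Berry–Esseen error for $\bar W$ is then at most $\Lambda/(\tau\sqrt{n'})\le\varepsilon$. Therefore
$$\Pr(L_1>V(\hat r))\le(\alpha-3\varepsilon)+\varepsilon+\varepsilon=\alpha-\varepsilon .$$
If $\tau$ is smaller, Chebyshev's inequality and the last term of (2) bound this probability by $\varepsilon\le\alpha-\varepsilon$.

**The gap term.** Extend the samples to infinite sequences, and let $\tilde L_2$ be (4) computed from them. Then $L_2$ equals $\tilde L_2$ or $0$. The folds are now independent Poisson processes, so the $Z_c$ are independent.

Let $\pi_c$ be the probability that a Poisson variable with mean $N(P+Q)(c)$ is at most $M-1$. By the Mecke formula, $\mathbb EP_j=\pi_cP$ and $\mathbb EQ_j=\pi_cQ$ on $c$. Expression (3) is affine in each fold separately. Hence Lemma 5 gives
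$$\mathbb EZ_c=\Psi_c(\pi_cP,\pi_cQ)\le\pi_cB_c(P,Q)\le B_c(P,Q). \tag{7}$$
We have $|\lambda Z_c|\le1/2$, and $e^{x-x^2}\le1+x$ for $x\ge-1/2$. Therefore
$$\mathbb E\exp\Big(\lambda\sum_c(Z_c-\lambda Z_c^2)\Big)\le\prod_c(1+\lambda\mathbb EZ_c)\le e^{\lambda B}.$$
Markov's inequality and $B\ge0$ give $\Pr(L_2>B)\le\varepsilon$. Since $D=V(\hat r)+B$, a union bound proves part (a). ∎

### B.3 Accuracy

Let $(p,q)\in\mathcal H(s,K)$. All bounds below are uniform over this class. The map $\Pi$ is bounded in the supremum norm and reproduces polynomials of degree at most $m$. So the pilot has bias $O(k_0^{-s_*/d})$. Bernstein's inequality for its $O(k_0)$ coefficients bounds its random error by $C\sqrt{k_0\log n/n_0}$ with probability at least $1-1/n$. On this event, for large $n$, no replacement by $1$ occurs and
$$\|\hat p-p\|_\infty+\|\hat q-q\|_\infty\le\eta:=C(\log^2n/n)^{s_*/(2s_*+d)}. \tag{8}$$

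**Lemma 6.** *Let $h=k^{-\min(s,m+1)/d}$. For large $n$, given any pilot satisfying (8),*
$$\mathbb E(B-\tilde L_2)_+\le C\big(\eta^4+h^2+\omega\log(1/\varepsilon)\big).$$

*Proof. Mean.* On each cell, $|\Pi P-p|+|\Pi Q-q|\le Ch$. Put $u=r-\hat r=O(\eta)$. Then $|\Delta|+|\Delta'|\le C(\eta+h)$ and
$$t=uq/\hat q+O(h)=\frac u{1-au}+O(\eta^2+h).$$
Taylor's theorem gives $R_{\hat r}(u)-Au^2/(1-au)=O(\eta^4)$. By (5),
$$B-\sum_c\Psi_c(P,Q)\le C(\eta^4+h^2).$$
The Poisson mean in a cell is at most $2K\mu$, so $1-\pi_c\le(2eK\mu/M)^M\le n^{-4}$. Also, $\Psi_c(\pi P,\pi Q)$ is a polynomial in $\pi$ with coefficients $O(1/k)$. The equality in (7) now gives
$$B-\sum_c\mathbb EZ_c\le C(\eta^4+h^2+n^{-4}). \tag{9}$$

*Second moment.* Since $\mu\le C\log n$, we have $\eta^2+h^2+n^{-4}\le C/\mu$. The kernel of $\Pi$ is bounded by $Ck$, so without the cap $\Pi P_j(x)$ and $\Pi Q_j(x)$ have variance at most $Ck/N=C/\mu$. Thus $\Delta_j(x)$, $\Delta_j'(x)$ and $t_j(x)$ have second moments at most $C/\mu$.

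The cap multiplies an integral against fold 3 by an indicator, which can only reduce its second moment. So for a fixed function $w$, the Poisson mean and variance formulas give
$$\mathbb E\Big(\int_cw\,(dP_3-\hat r\,dQ_3)\Big)^2\le C\Big(\frac{\eta^2}k+\frac1N\Big)\int_cw^2\le\frac C{k\mu}\int_cw^2,$$
$$\mathbb E\Big(\int_cw\,dQ_3\Big)^2\le\frac Ck\Big(1+\frac1\mu\Big)\int_cw^2 .$$
Apply these conditionally on folds 1 and 2. The first integral in (3) then has second moment at most $Ck^{-2}(\mu^{-2}+\mu^{-3})$. By Cauchy–Schwarz and independence of the folds, the second has second moment at most $Ck^{-2}\mu^{-4}$, and it is absent if $\nu=3$. Hence
$$\sum_c\mathbb EZ_c^2\le C\omega^2. \tag{10}$$

*Conclusion.* If $\mu\ge1$, then $\bar Z/\omega\le k^{-1/2}(\log n)^C$. If $\mu<1$, then $\bar Z/\omega\le\omega(\log n)^C$. Both tend to zero under $(\mathcal A.2)$, so $\lambda=1/\omega$ for large $n$. Therefore
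$$B-\tilde L_2\le\Big(B-\sum_c\mathbb EZ_c\Big)+\Big|\sum_c(Z_c-\mathbb EZ_c)\Big|+\frac1\omega\sum_cZ_c^2+\omega\log\frac1\varepsilon .$$
Now use (9), (10) and the independence of the $Z_c$. ∎

The folds from one sample have total mean size $n/2$, while $n'\ge3n/4$. So $\Pr(L_2\ne\tilde L_2)\to0$.

On the event (8), $|W_i-W_i^0|\le C\eta$. Hence $\hat\sigma=\sigma+o_P(1)$. Since also $n_0=o(n)$, a variance computation gives
$$L_1-V(\hat r)=\frac1n\sum_{i=1}^n(W_i^0-D)-\frac{z_{\alpha-3\varepsilon}\,\sigma}{\sqrt n}+o_P(n^{-1/2}). \tag{11}$$

Now let $s>d/4$. Then $\eta^4\le n^{-2/3}(\log n)^C$. We have $h^2=o(n^{-1/2})$ because $m+1>d/4$. Also $\omega\asymp(n\log n)^{-1/2}$ and $\log(1/\varepsilon)=O(\log\log n)$. Lemma 6 and the bound $\Pr(L_2>B)\le\varepsilon\to0$ give $L_2=B+o_P(n^{-1/2})$. Adding (11) proves part (b). ∎

### B.4 Efficiency

Let $\psi_1$ be $f'(r)$ centered under $P$, and let $\psi_2$ be $f(r)-rf'(r)$ centered under $Q$. Both are bounded, and $\sigma^2=\int\psi_1^2dP+\int\psi_2^2dQ$. For $y>x$ and large $n$, define densities
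$$p_n=p\Big(1-\frac{y\psi_1}{\sigma^2\sqrt n}\Big),\qquad q_n=q\Big(1-\frac{y\psi_2}{\sigma^2\sqrt n}\Big).$$
The gradient of $\varphi$ at $(p,q)$ is $(f'(r),\,f(r)-rf'(r))$. So the divergence of this pair is $D-y/\sqrt n+O(1/n)$.

By (1), the event $\{L'>D-x/\sqrt n\}$ eventually has probability at most $\alpha$ under $(p_n,q_n)$. The log-likelihood ratio between the two models is asymptotically normal, with variance $y^2/\sigma^2$ and mean $\pm y^2/(2\sigma^2)$ under the two hypotheses. By the Neyman–Pearson lemma, the probability of the event under $(p,q)$ is at most $\Phi(y/\sigma-z_\alpha)+o(1)$. Letting $y\downarrow x$ proves part (c). ∎

## Appendix C Proof of Theorem 2

**Achievability.** For $s>d/4$, Theorem 1(b) gives $\rho_n\le Cn^{-1/2}$. For $s\le d/4$, we have $\mu\le C$ and $\varepsilon$ is constant. Moreover,
$$h^2\asymp\omega\asymp n^{-2\nu s/(4s+(\nu-1)d)},$$
and $\eta^4\le n^{-4s/(2s+d)}(\log n)^C$ is of smaller order. Lemma 6, Markov's inequality and (11) give the stated upper bound.

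**The parametric term.** Apply Theorem 1(c) to a fixed pair $p\ne q$ with $x=\sigma z_\alpha$. The limit there is $1/2<1-\beta$. So $\rho_n\ge\sigma z_\alpha/\sqrt n$ for large $n$.

It remains to prove the lower bound for $s\le d/4$.

**Step 1: a direction of perturbation.** Fix $r>0$, take $A,a$ as in Lemma 3, and put $b=f''''(r)/(12f''(r))$. Differentiation gives
$$\big((f'')^{-1/3}\big)''(r)=4f''(r)^{-1/3}(a^2-b).$$
For real $v$, let $e=(1+rv,\,v)$ and
$$F(\theta)=\varphi\big((r,1)+\theta e\big)=(1+v\theta)\,f\Big(r+\frac\theta{1+v\theta}\Big).$$
Expanding at $0$ gives
$$F(\theta)=F(0)+F'(0)\theta+A\theta^2+A(a-v)\theta^3+A(v^2-2av+b)\theta^4+o(\theta^4).$$
If $\nu=3$, take $r=1$ and any $v>a$. If $\nu=4$, there is an $r$ with $b<a^2$, and we take $v=a$. In both cases the first nonzero term after $A\theta^2$ has degree $\nu$ and a negative coefficient.

Let $\chi$ be smooth and compactly supported in $(0,1)^d$, with $\int\chi=0$ and $\int\chi^3>0$. Then
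$$J(\theta):=\int\big[F(\theta\chi(x))-F(0)\big]dx=c_2\theta^2-c_\nu\theta^\nu+o(\theta^\nu),\qquad c_2,c_\nu>0 .$$
Fix a small $\theta_0\in(0,1)$ with $J(\theta_0)<c_2\theta_0^2$. If $\nu=4$, require $J(-\theta_0)<c_2\theta_0^2$ as well.

**Step 2: two priors.** Choose smooth positive densities $(p_0,q_0)$ equal to a constant vector $q_*(r,1)$ on a subcube $\Omega$. If $\nu=3$, take $p_0=q_0=1$. Choose $K_0$ so that this pair satisfies the inequalities of $(\mathcal A.1)$ strictly for $K>K_0$.

Divide $\Omega$ into $k\asymp n^{\nu d/(4s+(\nu-1)d)}$ equal cubes, so that $n/k\le C$. Let $\chi_c$ be $\chi$ rescaled to the cube $c$, and put
$$(p,q)=(p_0,q_0)+q_*e\sum_c\theta_c\chi_c .$$
Take $\theta_0$ small enough that $|\theta_c|\le\theta_0$ changes each density by at most half its value. These are then probability densities, and
$$D=D(p_0,q_0)+\frac{q_*|\Omega|}{k}\sum_cJ(\theta_c).$$

Let $\delta=c_0k^{-s/d}$, with $c_0>0$ a small constant. Draw the $\theta_c$ independently from one of two laws.

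- *Smooth prior.* Take $\theta=\pm\delta$ with equal probability. For small $c_0$, all resulting pairs lie in $\mathcal H(s,K)$.
- *Rough prior.* If $\nu=3$, take $\theta=\theta_0$ with probability $\delta^2/(\theta_0^2+\delta^2)$, and $\theta=-\delta^2/\theta_0$ otherwise. If $\nu=4$, take $\theta=\pm\theta_0$ with probability $\delta^2/(2\theta_0^2)$ each, and $\theta=0$ otherwise.

The moments $m_j,m_j'$ of the two laws agree for $j<\nu$. For $j\ge2$ they are at most $\delta^2$ in absolute value.

Under the smooth prior, $k^{-1}\sum_cJ(\theta_c)=(c_2+o(1))\delta^2$ for every draw. Under the rough prior, this average has mean $(c_2-\gamma+o(1))\delta^2$ for a fixed $\gamma>0$. Its variance is at most $C\delta^2/k$, which is $o(\delta^4)$ because $k\delta^2\to\infty$. Define
$$D_*=D(p_0,q_0)+q_*|\Omega|(c_2-\gamma/2)\delta^2 .$$
Then $D\le D_*$ with probability $1-o(1)$ under the rough prior. Under the smooth prior, $D\ge D_*+q_*|\Omega|\gamma\delta^2/4$ for large $n$.

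**Step 3: the priors cannot be distinguished.** Observe Poisson processes with intensities $2np$ and $2nq$. With probability $1-o(1)$ each contains at least $n$ points, so it suffices to bound the total variation distance in this model. The data in different cubes are independent under both mixtures.

On one cube, let $\Gamma$ be the unperturbed intensity of the labeled points, and let $T$ be their number. The likelihood ratio of $\theta$ against $0$ is
$$\ell_\theta=\prod_{i\le T}\big(1+\theta\zeta(x_i)\big),$$
where $\zeta$ is the relative perturbation. It satisfies $\int\zeta\,d\Gamma=0$ and $|\theta\zeta|\le1/2$. The total mass $|\Gamma|$ and the number $\iota=\int\zeta^2d\Gamma$ are both $O(n/k)$.

Each mixture likelihood ratio is at least $2^{-T}$. The Poisson product formula gives
$$\mathbb E_0\big[2^T\ell_\theta\ell_{\theta'}\big]=\exp(|\Gamma|+2\theta\theta'\iota).$$
So the $\chi^2$ divergence between the two mixtures on one cube is at most
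$$e^{|\Gamma|}\sum_{j\ge\nu}\frac{(2\iota)^j}{j!}(m_j-m_j')^2\le C\delta^4(n/k)^\nu\le Cc_0^4/k .$$
Over all cubes it is at most $e^{Cc_0^4}-1$. Choose $c_0$ so that the total variation distance is at most $(1-\alpha-\beta)/2$.

**Step 4: conclusion.** Let $L'$ be assumption-free. By (1), $\Pr(L'\le D_*)\ge1-\alpha-o(1)$ under the rough mixture. By Step 3, this probability exceeds $\beta$ under the smooth mixture for large $n$. It therefore exceeds $\beta$ at some pair drawn from the smooth prior. Hence
$$\rho_n\ge q_*|\Omega|\gamma\delta^2/4\asymp n^{-2\nu s/(4s+(\nu-1)d)} .\qquad∎$$

## Appendix D Proof of Corollary 4

Write the observations as $(U_i,U_i')$. Three of them yield one draw from $P$ and an independent draw from $Q$. Compute the pilot and $L_2$ from the resulting $\lfloor n/3\rfloor$ pairs. Under $(\mathcal A.1)$, $(p,q)\in\mathcal H(s,K')$ for some $K'(K,s,d)$, which we use in place of $K$. Appendix B applies to $L_2$ unchanged.

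For $L_1$, cut the observations not used by the pilot into $n'$ blocks of length $\ell=\lceil\log n\rceil$. Apply (2) to the block variables
$$W=1+\frac1\ell\sum_i\log\hat r(U_i,U_i')-\frac1{\ell(\ell-1)}\sum_{i\ne j}\hat r(U_i,U_j').$$
Given the pilot, they are i.i.d. and bounded, with mean $V(\hat r)$. Coverage follows as in B.2.

The ratio $r$ integrates to $1$ against either marginal. So on the event (8), Hoeffding's formula bounds the variance of the last term of $W$ by $C(\eta^2/\ell+\ell^{-2})$. Thus $W$ differs from the block average of $\log r$ by a variable of variance $o(1/\ell)$, and $\sqrt\ell\,\hat\sigma=\sigma+o_P(1)$. The terms of (2) involving $\Lambda$ are at most $(\log n)^C/n$. Hence (11) holds with $W_i^0=\log r(U_i,U_i')$. This proves the upper bounds.

The argument of B.4 applies with
$$p_n=p\Big(1-\frac{y(\log r-D)}{\sigma^2\sqrt n}\Big),$$
whose mutual information is $D-y/\sqrt n+O(1/n)$. It gives efficiency and the lower bound of order $n^{-1/2}$.

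Finally, in Appendix C we have $a=-1/3$ at $r=1$, so we may take $v=0$. Let $\chi$ be a product of two bumps, one in each block of coordinates, each with integral zero and positive third moment. All the perturbed densities then have uniform marginals. Their mutual information is therefore their divergence from $q=1$, and the lower bound $n^{-3s/(2s+d)}$ follows. ∎

## References

[1] K. R. Moon and A. O. Hero, "Multivariate $f$-divergence estimation with confidence," *NIPS*, 2014.

[2] L. Birgé and P. Massart, "Estimation of integral functionals of a density," *Ann. Statist.*, 1995.

[3] B. Laurent, "Efficient estimation of integral functionals of a density," *Ann. Statist.*, 1996.

[4] G. Kerkyacharian and D. Picard, "Estimating nonquadratic functionals of a density using Haar wavelets," *Ann. Statist.*, 1996.

[5] J. Robins, L. Li, E. Tchetgen, and A. van der Vaart, "Higher order influence functions and minimax estimation of nonlinear functionals," *IMS Collections*, 2008.

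[6] A. Krishnamurthy, K. Kandasamy, B. Póczos, and L. Wasserman, "Nonparametric estimation of Rényi divergence and friends," *ICML*, 2014.

[7] K. Kandasamy, A. Krishnamurthy, B. Póczos, L. Wasserman, and J. Robins, "Influence functions for machine learning: nonparametric estimators for entropies, divergences and mutual informations," arXiv:1411.4342.

[8] T. B. Berrett and R. J. Samworth, "Efficient functional estimation and the super-oracle phenomenon," *Ann. Statist.*, 2023.

[9] Y. Han, J. Jiao, T. Weissman, and Y. Wu, "Optimal rates of entropy estimation over Lipschitz balls," *Ann. Statist.*, 2020.

[10] D. L. Donoho, "One-sided inference about functionals of a density," *Ann. Statist.*, 1988.

[11] X. Nguyen, M. J. Wainwright, and M. I. Jordan, "Estimating divergence functionals and the likelihood ratio by convex risk minimization," *IEEE Trans. Inform. Theory*, 2010.

[12] B. Poole, S. Ozair, A. van den Oord, A. Alemi, and G. Tucker, "On variational bounds of mutual information," *ICML*, 2019.

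[13] L. Zhang and L. Janson, "Floodgate: inference for model-free variable importance," arXiv:2007.01283.

[14] D. McAllester and K. Stratos, "Formal limitations on the measurement of mutual information," *AISTATS*, 2020.

[15] L. Liu, R. Mukherjee, and J. M. Robins, "On nearly assumption-free tests of nominal confidence interval coverage for causal parameters estimated by machine learning," *Statist. Sci.*, 2020.

[16] A. Nemirovski, *Topics in Non-Parametric Statistics*, Saint-Flour lecture notes, 2000.

[17] J. P. Romano and M. Wolf, "Finite sample nonparametric inference and large sample efficiency," *Ann. Statist.*, 2000.

[18] I. Waudby-Smith and A. Ramdas, "Estimating means of bounded random variables by betting," *J. R. Stat. Soc. B*, 2024.

[19] O. Lepski, A. Nemirovski, and V. Spokoiny, "On estimation of the $L_r$ norm of a regression function," *Probab. Theory Related Fields*, 1999.

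[20] F. Hansen and J. Tomiyama, "Differential analysis of matrix convex functions," *Linear Algebra Appl.*, 2007.

[21] Y. Yang and A. Barron, "Information-theoretic determination of minimax rates of convergence," *Ann. Statist.*, 1999.

[22] V. Berisha, A. Wisler, A. O. Hero, and A. Spanias, "Empirically estimable classification bounds based on a nonparametric divergence measure," *IEEE Trans. Signal Process.*, 2016.

[23] A. Maurer and M. Pontil, "Empirical Bernstein bounds and sample variance penalization," *COLT*, 2009.
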